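\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\title{Homogenization of random convolution energies\\
without upper bounds on the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\def\e{\varepsilon}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\rr{\mathbb{R}}
\def\PP{\mathbf{P}}
\def\EE{\mathbf{E}}
\def\MM{\mathbf{M}}
\def\dd{\mathsf{d}}
\def\de{\delta_\e}
\def\Div{\mathop{\rm div}}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We study quadratic convolution energies with a stationary ergodic kernel on which no upper bound, decay or moment condition is imposed. If the kernel is connected and elliptic in an averaged sense, then on bounded convex sets the energies almost surely $\Gamma$-converge to a deterministic local functional, whose integrand is a quadratic form on a subspace and $+\infty$ elsewhere. These two hypotheses can be traded for a finite second moment, and the alternative is exact: all stationary ergodic kernels between two locally integrable convolution kernels $a_-\le a_+$ homogenize if and only if $a_-\not\equiv0$ or $a_+$ has a finite second moment. We also determine the radially non-increasing kernels for which every stationary ergodic perforated domain homogenizes.
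\bigskip

\section{Introduction}
This paper concerns the behaviour as $\e\to0$ of the energies
\begin{equation}\label{energy}
F^b_\e(u,D)={1\over\e^{d+2}}\int_{D\times D}b^\omega\Bigl({x\over\e},{y\over\e}\Bigr)(u(y)-u(x))^2\,dy\,dx,
\end{equation}
where $D\subset\rr^d$ is open and bounded and $b^\omega\ge0$ is a stationary ergodic random kernel. Typical kernels are $B^\omega(x,y)a(x-y)$, for a heterogeneous medium, and $\chi_{E^\omega}(x)\chi_{E^\omega}(y)a(x-y)$, for a perforated one. Braides and Piatnitski \cite{BP} showed that these energies almost surely $\Gamma$-converge to a deterministic Dirichlet-type integral under two hypotheses. One is the upper bound
\begin{equation}\label{decay}
b^\omega(x,y)\le C(1+|x-y|)^{-d-2-\kappa},\qquad \kappa>0.
\end{equation}
The other is a coerciveness condition, modelled on kernels bounded below near the diagonal and on perforated domains with an extension operator.

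Related results hold under other two-sided assumptions. Piatnitski and Zhizhina \cite{PZ} treat convolution-type operators with uniformly elliptic coefficients. Alicandro et al.~\cite{AABPT} treat non-linear vectorial energies lying between two convolution energies, and Flegel, Heida and Slowik \cite{FHS} treat long-range conductances under moment bounds. For irreducible random walks on point processes, Faggionato \cite{Fa} proves convergence of the resolvents with no ellipticity assumption. In the quadratic case each of these works keeps an upper bound at least as strong as
\begin{equation}\label{second}
\EE\int_{\rr^d}b^\omega(0,\xi)|\xi|^2\,d\xi<+\infty,
\end{equation}
or its discrete analogue. Upper bounds have been removed for independent nearest-neighbour conductances \cite{BD}, and much weakened for local integral functionals \cite{DG,RS}. Conductances with the borderline decay $\kappa=0$ are studied in \cite{BRD,CGW} under a different scaling.

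If \eqref{second} fails, then linear functions may have infinite energy, and cut-off functions can no longer be used to localize or to match boundary values. Even the form of the limit is in doubt, because equi-coercive quadratic energies with unbounded coefficients may have non-local limits \cite{CS}. Our main result, Theorem \ref{main}, shows that for stationary ergodic kernels {\em no upper bound is needed}. To every kernel we associate a function $\gamma_b:\rr^d\to[0,+\infty]$, the supremum of the usual cell formula over all smaller kernels that satisfy \eqref{second}. Suppose that
\begin{itemize}
\item[(L)] $b$ is connected (Definition \ref{conn}) and $\gamma_b(z)>0$ for all $z\ne0$.
\end{itemize}
Then, almost surely, on every bounded convex open set the energies $\Gamma$-converge to
$$
\int_D\gamma_b(\nabla u)\,dx.
$$
If $\gamma_b$ is finite, then $D$ can be any bounded Lipschitz set. Condition (L) holds, for example, as soon as $\EE[1/b^\omega(0,\xi)]<+\infty$ for a set of $\xi$ of positive measure. On the way we prove the same convergence under the sole assumption
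\begin{itemize}
\item[(U)] $b$ satisfies \eqref{second}.
\end{itemize}
This second statement is a variational counterpart of the theorem in \cite{Fa}, and already covers the kernels of \cite{BP}.

Since either hypothesis of \cite{BP} can be dropped, it is natural to ask whether stationarity and ergodicity alone suffice. They do not, and we determine exactly which bounds do. All kernels with $a_-(x-y)\le b^\omega(x,y)\le a_+(x-y)$ homogenize if and only if
$$
a_-\not\equiv0\qquad\hbox{or}\qquad\int_{\rr^d}a_+(\xi)|\xi|^2d\xi<+\infty,
$$
and a similar criterion holds for random lower bounds (Theorem \ref{crit}). If $a(\xi)=a_0(|\xi|)$ with $a_0$ non-increasing, then all stationary ergodic perforated domains homogenize if and only if
$$
\int_{\rr^d}a(\xi)|\xi|^2d\xi<+\infty\qquad\hbox{or}\qquad\liminf_{r\to+\infty}r^{d+2}a_0(r)>0
$$
(Theorem \ref{perf}). These criteria concern classes of kernels; we do not claim that (L) or (U) is necessary for a single kernel.

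The lower bound is obtained by approximating the energy from below, as is done for local functionals in \cite{Mu,RS}. The difficulty is the matching upper bound. The gradients of the correctors of the approximating kernels have a weak limit with finite energy, whose primitive need not be integrable. We show that this primitive is nevertheless sublinear in measure. This follows from a compactness theorem that uses no extension operator: it combines connectedness, in the spirit of Zhikov \cite{Zh}, with a weak-type estimate used in the manner of Allard \cite{Al} and of De Philippis and Rindler \cite{DPR}. Recovery sequences are then obtained by composing the target function with the resulting harmonic coordinates (cf.~Kozlov \cite{Ko}), which requires no cut-off. The counterexamples alternate obstacles and short cuts on widely separated scales, as does the construction of Barlow, Burdzy and Tim\'ar \cite{BBT} for nearest-neighbour conductances.

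\smallskip
Section \ref{s-set} fixes the setting. Section \ref{s-dens} defines $\gamma_b$ and proves the lower bound, and Section \ref{s-comp} proves compactness. The homogenization theorem is in Section \ref{s-hom}, and the sharpness of its hypotheses is discussed in Section \ref{s-opt}. Section \ref{s-perf} deals with perforated domains.

\section{Setting of the problem}\label{s-set}
Let $d\ge1$. Let $(\Omega,\mathcal F,\PP)$ be a standard Borel probability space with a jointly measurable, measure-preserving and ergodic group of transformations $(\tau_x)_{x\in\rr^d}$. A {\em kernel} is a Borel function $b:\Omega\times\rr^d\to[0,+\infty)$ such that $b(\tau_\xi\omega,-\xi)=b(\omega,\xi)$. We set
$$
b^\omega(x,y)=b(\tau_x\omega,y-x)
$$
and define $F^b_\e(u,D)\in[0,+\infty]$ by \eqref{energy} for all measurable $u$, leaving out $\omega$ from the notation. The symmetry condition reads $b^\omega(x,y)=b^\omega(y,x)$; it is no restriction, as the energy only depends on the symmetric part of $b^\omega$. Even functions $a(\xi)\ge0$ are kernels. We say that $b$ has a {\em finite second moment} if \eqref{second} holds.

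A {\em stationary set} is a set $E=E^\omega=\{x:\tau_x\omega\in\Omega_1\}$, where $\Omega_1\in\mathcal F$ and $\theta=\PP(\Omega_1)>0$. The case $E=\rr^d$ is included.

\begin{definition}[connected kernels]\label{conn}
A kernel $b$ is {\em connected on} the stationary set $E$ if almost surely $b^\omega=0$ a.e.~outside $E\times E$, and every measurable $S\subset E$ with $b^\omega=0$ a.e.~on $S\times(E\setminus S)$ satisfies $|S|=0$ or $|E\setminus S|=0$. It is {\em connected} if this holds for some $E$.
\end{definition}

\begin{remark}\label{prop}\rm
Fix $\omega$ as in the definition, with $|E|>0$. Let $\sim$ be a measurable equivalence relation on $E$ such that $x\sim y$ for a.e.~pair with $b^\omega(x,y)>0$. Then one class has full measure in $E$. Indeed, $b^\omega$ cannot vanish a.e., so some class $S$ has positive measure by Fubini's theorem, and $b^\omega=0$ a.e.~on $S\times(E\setminus S)$.
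\end{remark}

\subsection{Notation}
We write $B_r$ for the ball of radius $r$ about the origin, $\ell_z(x)=\langle z,x\rangle$, and $T_M(t)=\max\{-M,\min\{t,M\}\}$. The constant $C$ may change from line to line. The parameter $\e$ runs through an arbitrary sequence tending to $0$, and the exceptional sets of $\omega$ do not depend on this sequence.

For $f:\Omega\times\rr^d\to\rr$, $\phi:\Omega\to\rr$ and $u:\rr^d\to\rr$ we set
\begin{gather*}
\MM[f]=\EE\int_{\rr^d}f(\cdot,\xi)\,d\xi,\qquad f^\e(x,\xi)=f(\tau_{x/\e}\omega,\xi),\qquad\phi^\e(x)=\phi(\tau_{x/\e}\omega),\\
\dd\phi(\omega,\xi)=\phi(\tau_\xi\omega)-\phi(\omega),\qquad \de u(x,\xi)={u(x+\e\xi)-u(x)\over\e}.
\end{gather*}
Thus $\de(\e\phi^\e)=(\dd\phi)^\e$ and
$$
F^b_\e(u,D)=\int_D\int_{\{\xi:\,x+\e\xi\in D\}}b^\e\,|\de u|^2\,d\xi\,dx.
$$
Integrals with no domain are over $\rr^d$. We call $f$ {\em odd} if it changes sign under the map $(\omega,\xi)\mapsto(\tau_\xi\omega,-\xi)$, which preserves $\PP\otimes d\xi$. In that case $f^\e$, like $\de u$, changes sign under the {\em exchange} $(x,\xi)\mapsto(x+\e\xi,-\xi)$ of the two interacting points.

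We use the ergodic theorem in the following form, always for countably many functions $f$.

\begin{lemma}\label{erg}
Let $\MM[|f|]<+\infty$. Almost surely, for every bounded measurable $K\subset\rr^d$ and all uniformly bounded $h_\e(x,\xi)$ converging to a function $h(x)$ in measure on bounded subsets of $K\times\rr^d$, we have
$$
\lim_{\e\to0}\int_K\int f^\e h_\e\,d\xi\,dx=\MM[f]\int_Kh\,dx.
$$
\end{lemma}

\begin{proof}
For $g\in L^1(\Omega)$, almost surely $g^\e\rightharpoonup\EE g$ weakly in $L^1_{\rm loc}$ (see \cite[Section 7.1]{JKO}). This settles the case $h_\e=h$, so we may assume $h=0$. Write $|f|\le n\chi_{B_n}(\xi)+f_n$ with $f_n=(|f|-n\chi_{B_n})_+$. Then the upper limit of $\int_K\int|f^\e h_\e|$ is at most $C\MM[f_n]$, which tends to $0$ as $n\to\infty$.
\end{proof}

\section{The homogenized energy density}\label{s-dens}
For a kernel $c$ let $H_c$ be the $L^2$ space with norm $\|f\|_c=\MM[cf^2]^{1/2}$. Suppose that $c$ has a finite second moment. Then $\ell_z(\xi)$ belongs to $H_c$, and we set
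\begin{equation}\label{cell}
\gamma_c(z)=\inf\bigl\{\|\ell_z+\dd\phi\|_c^2:\ \phi:\Omega\to\rr\hbox{ bounded and measurable}\bigr\}.
\end{equation}
Let $\mathcal P_c$ be the closure of the set of those $\dd\phi$, with $\phi$ bounded, that belong to $H_c$. Let $w^c_z$ be the orthogonal projection of $\ell_z$ on $\mathcal P_c^\perp$. It is linear in $z$, and it is odd because $w^c_z-\ell_z\in\mathcal P_c$. We have $\gamma_c(z)=\|w^c_z\|_c^2=\langle A_cz,z\rangle$ for a symmetric matrix $A_c\ge0$. The {\em flux} $j_z=c\,w^c_z$ satisfies
\begin{equation}\label{meanflux}
\MM[|j_z||\xi|]<+\infty,\qquad\MM[j_z\,\xi]=A_cz,
\end{equation}
since $\MM[c\,w^c_z\ell_{z'}]=\MM[c\,w^c_zw^c_{z'}]$. As \eqref{cell} increases with $c$, the next definition extends it.

\begin{definition}[homogenized energy density]\label{dens}
For an arbitrary kernel $b$ we set
$$
\gamma_b(z)=\sup\{\gamma_c(z):\ c\le b\hbox{ is a kernel with a finite second moment}\}.
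$$
We say that $b$ is {\em elliptic} if $\gamma_b(z)>0$ for all $z\ne0$.
\end{definition}

The maximum of two competitors is a competitor. Hence the parallelogram identity passes to the supremum, and $\gamma_b$ is a quadratic form on the subspace where it is finite. For the same reason, if $b$ is elliptic, then a competitor $c_0$ for which $A_{c_0}$ has maximal rank is elliptic. If $b$ is also connected on $E$, then the kernels
\begin{equation}\label{cn}
c_n=\max\bigl\{c_0,\min\{b,ne^{-|\xi|}\}\bigr\},\qquad n\ge1,
\end{equation}
are elliptic and connected on $E$, have finite second moments, and increase to $b$.

\begin{remark}[a sufficient condition for (L)]\label{harm}\rm
Suppose that $\EE[1/b(\cdot,\xi)]<+\infty$ for all $\xi$ in a set $Z$ of positive measure, which we may take bounded and symmetric. Let $c=\min\{b,1\}\chi_Z(\xi)$. Since $\EE[\dd\phi(\cdot,\xi)]=0$, the Cauchy--Schwarz inequality gives
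$$
\gamma_c(z)\ge\int_Z{\langle z,\xi\rangle^2\over\EE[1/c(\cdot,\xi)]}\,d\xi,
$$
so $b$ is elliptic. A set $S\subset\rr^d$ as in Definition \ref{conn} is invariant, up to null sets, under translation by a.e.~$\xi\in Z$. These vectors generate the group $\rr^d$ by Steinhaus' theorem, so $b$ is connected on $\rr^d$.
\end{remark}

If $b$ is elliptic, we set $F^b_{\rm hom}(u,D)=\int_D\gamma_b(\nabla u)\,dx$ for $u\in H^1(D)$, and $+\infty$ for the other $u\in L^2(D)$. If $c$ has a finite second moment, we set
\begin{equation}\label{dual}
F^c_{\rm hom}(u,D)=\sup\Bigl\{-2\int_Du\Div(A_c\eta)\,dx-\int_D\langle A_c\eta,\eta\rangle\,dx:\ \eta\in C^\infty_c(D;\rr^d)\Bigr\}.
\end{equation}
This equals $\int_D|A_c^{1/2}\nabla u|^2dx$ if the distribution $A_c^{1/2}\nabla u$ is in $L^2$, and $+\infty$ otherwise. The two definitions agree when both apply.

\begin{proposition}[lower bound]\label{lower}
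Let $c$ have a finite second moment. Almost surely, for every bounded open $D$, every $u\in L^2(D)$ and all $u_\e\to u$ in measure,
$$
\liminf_{\e\to0}F^c_\e(u_\e,D)\ge F^c_{\rm hom}(u,D).
$$
\end{proposition}

The proof rests on two lemmas, in which $c$ has a finite second moment. The first says that the fluxes are divergence free.

\begin{lemma}\label{flux}
Almost surely, $\iint j_z^\e\,\de v\,d\xi\,dx=0$ for all $z$, all $\e$, and all bounded $v$ with compact support and $F^c_\e(v,\rr^d)<+\infty$.
\end{lemma}

\begin{proof}
By linearity and scaling we may fix $z$ and take $\e=1$. Call the integral $I^\omega(v)$. Fix $R\in\NN$, and let $X$ be the closed set of $v\in L^2(\rr^d)$ with $|v|\le1$ and $v=0$ outside $B_R$. We represent $v$ by the upper limit of its averages on $x+B_{1/n}$, so that $v(x)$ is Borel in $(v,x)$. The set
$$
\{(\omega,v)\in\Omega\times X:\ F^c_1(v,\rr^d)\le R,\ I^\omega(v)>0\}
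$$
is Borel. It suffices to show that its projection $\Omega'$ is negligible, since $v$ may be replaced by any multiple of it.

By the Jankov--von Neumann theorem and the measurability of analytic sets \cite[Theorems 18.1 and 21.10]{Ke}, there is a Borel map $\omega\mapsto v^\omega\in X$ such that $(\omega,v^\omega)$ is in this set for a.e.~$\omega\in\Omega'$, and $v^\omega=0$ for the other $\omega$. The function $\phi(\omega)=\int v^{\tau_{-x}\omega}(x)\,dx$ is bounded, and
$$
\dd\phi(\omega,\xi)=\int\bigl(v^{\tau_{-x}\omega}(x+\xi)-v^{\tau_{-x}\omega}(x)\bigr)\,dx.
$$
The integrand vanishes outside a set of measure $2|B_R|$. The Cauchy--Schwarz inequality and stationarity therefore give $\|\dd\phi\|_c^2\le2|B_R|R$, and also
$$
\EE\iint|j_z(\tau_x\omega,\xi)|\,|\delta_1v^\omega|\,d\xi\,dx\le\bigl(2|B_R|\gamma_c(z)R\bigr)^{1/2}.
$$
Hence $\dd\phi\in\mathcal P_c$, and Fubini's theorem yields $\EE[I^\omega(v^\omega)]=\MM[j_z\,\dd\phi]=0$. Thus $\PP(\Omega')=0$.
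\end{proof}

\begin{lemma}\label{parts}
Almost surely the following holds. Let $D$ be bounded and open, and let $u_\e$ be uniformly bounded, vanish outside $D$, and satisfy $\sup_\e F^c_\e(u_\e,D)<+\infty$. Then for compact $K\subset D$
\begin{equation}\label{loc}
\int_K\int c^\e|\de u_\e|^2\,d\xi\,dx\le F^c_\e(u_\e,D)+o(1).
\end{equation}
Moreover, for $\eta\in C_c^\infty(D)$ the energies $F^c_\e(\eta u_\e,\rr^d)$ are bounded, and
\begin{equation}\label{ibp}
\iint\eta(x)\,j^\e_z\,\de u_\e\,d\xi\,dx=-\iint u_\e(x)\,j^\e_z\,\de\eta\,d\xi\,dx.
\end{equation}
\end{lemma}

\begin{proof}
If $x\in K$ and $x+\e\xi\notin D$, then $\e|\xi|\ge{\rm dist}(K,\partial D)$, and so $|\de u_\e|\le C|\xi|$. These pairs contribute $o(1)$ by Lemma \ref{erg} with $f=c|\xi|^2$, which proves \eqref{loc}. Next,
$$
\de(\eta u_\e)=\eta(x)\,\de u_\e+u_\e(x+\e\xi)\,\de\eta,\qquad|\de\eta|\le C|\xi|.
$$
By symmetry $F^c_\e(\eta u_\e,\rr^d)$ is at most twice the part of the integral where $x\in{\rm supp}\,\eta$, which is bounded by \eqref{loc} and Lemma \ref{erg}. We obtain \eqref{ibp} from Lemma \ref{flux} with $v=\eta u_\e$, after exchanging the two points in the second term.
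\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{lower}}]
Truncation lowers $F^c_\e$, and \eqref{dual} is lower semicontinuous in $L^2(D)$. We may thus assume that $u_\e$ is as in Lemma \ref{parts}. Let $\eta\in C_c^\infty(D;\rr^d)$ and $W=\sum_k\eta_k(x)(w^c_{e_k})^\e$. From $|\de u_\e|^2\ge2W\de u_\e-W^2$, \eqref{loc} and \eqref{ibp} we get
$$
F^c_\e(u_\e,D)+o(1)\ge-2\sum_k\int_D\int u_\e(x)\,j^\e_{e_k}\,\de\eta_k\,d\xi\,dx-\int_D\int c^\e W^2\,d\xi\,dx.
$$
Now $\de\eta_k=\langle\xi,\int_0^1\nabla\eta_k(x+t\e\xi)\,dt\rangle$. By Lemma \ref{erg} and \eqref{meanflux}, the right-hand side tends to the expression in \eqref{dual}.
\end{proof}

\section{A compactness theorem}\label{s-comp}

\begin{theorem}[compactness]\label{comp}
Let $b$ be elliptic and connected on $E$. Almost surely the following holds. If $D$ is bounded and open and
$$
\sup_\e\Bigl(F^b_\e(u_\e,D)+\int_{D\cap\e E}u_\e^2\,dx\Bigr)<+\infty,
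$$
then there is $u\in H^1(D)$ such that $\int_{D\cap\e E}|u_\e-u|\,dx\to0$ along a subsequence.
\end{theorem}

Throughout this section $c$ is the kernel $c_1$ in \eqref{cn}. We call a sequence $v_\e$ {\em admissible} if $|v_\e|\le1$, all $v_\e$ vanish outside one compact set $K$, and $\sup_\e F^c_\e(v_\e,\rr^d)<+\infty$. We first show that such functions are almost constant on $\e E$ at the scale $\e$. For $r\in\NN$ set
$$
O_r^\omega(v)=\int_{B_r\cap E^\omega}\int_{B_r\cap E^\omega}|v(y)-v(y')|\,dy\,dy',\qquad
O_{\e,r}(x)=O_r^{\tau_{x/\e}\omega}\bigl(v_\e(x+\e\,\cdot)\bigr).
$$

\begin{lemma}\label{micro}
Almost surely, $\|O_{\e,r}\|_{L^1(\rr^d)}\to0$ as $\e\to0$, for every admissible sequence and every $r$.
\end{lemma}

\begin{proof}
Fix a rational $\beta>0$. For $n\ge r$ let $\Sigma_n$ be the set of $\omega$ for which some $v$ with $|v|\le1$ satisfies $F^c_1(v,B_n)\le2^{-n}$ and $O^\omega_r(v)>\beta$. These sets are analytic and decrease with $n$. Suppose that $\omega$ belongs to all of them, with functions $v_n$. Then $v_n(y)-v_n(y')\to0$ for a.e.~pair with $c^\omega(y,y')>0$. If $\omega$ is as in Remark \ref{prop}, the same holds for a.e.~pair in $E\times E$, and $O^\omega_r(v_n)\to0$, a contradiction. Hence $\PP(\Sigma_n)\to0$.

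Enlarge $\Sigma_n$ to a Borel set of the same probability. Let $q_\e(x)$ be the energy $F^c_1(v_\e(x+\e\,\cdot),B_n)$ in the environment $\tau_{x/\e}\omega$. Then
$$
O_{\e,r}\le\beta+|B_r|^2\bigl(\chi_{\Sigma_n}^\e+2^nq_\e\bigr),\qquad\int q_\e\,dx\le\e^2|B_n|F^c_\e(v_\e,\rr^d).
$$
For small $\e$ the function $O_{\e,r}$ vanishes outside the $1$-neighbourhood $K'$ of $K$. The upper limit of its integral is thus at most $|K'|(\beta+|B_r|^2\PP(\Sigma_n))$. Let $n\to\infty$ and $\beta\to0$.
\end{proof}

Fix a smooth probability density $\rho$ supported in $B_1$, and let $[f]$ denote the convolution of $f$ with $(\e r)^{-d}\rho(\cdot/\e r)$. For functions depending on $\e$ and $r$ we write $P\approx Q$ if
$$
\lim_{r\to\infty}\limsup_{\e\to0}\|P-Q\|_{L^1(\rr^d)}=0.
$$
Let $\pi=\chi_{\Omega_1}/\theta$ and $h=h_{\e,r}=[v_\e\pi^\e]$.

\begin{lemma}\label{aver}
Let $g\in L^1(\Omega)$ vanish outside $\Omega_1$. Almost surely, for every admissible sequence,
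$$
[v_\e g^\e]\approx(\EE g)\,h\qquad\hbox{and}\qquad\pi^\e v_\e\approx\pi^\e h.
$$
\end{lemma}

\begin{proof}
Replacing $g$ by $T_Mg$ changes both sides of the first relation by at most $C\,\EE|g-T_Mg|+o(1)$ in $L^1$, so we may take $g$ bounded. We have $[g^\e]=g_r^\e$, where $g_r=\int\rho(y)g(\tau_{-ry}\,\cdot)\,dy$ tends to $\EE g$ in $L^1(\Omega)$ by the ergodic theorem. Hence $\chi_{K'}[g^\e]\approx\chi_{K'}\EE g$, and likewise $\chi_{K'}[\pi^\e]\approx\chi_{K'}$. Writing products of averages as double integrals, we find
$$
\bigl|[v_\e g^\e][\pi^\e]-[g^\e]\,h\bigr|\le C_rO_{\e,r},\qquad
\bigl\|\pi^\e\bigl(v_\e[\pi^\e]-h\bigr)\bigr\|_{L^1}\le C_r\|O_{\e,2r}\|_{L^1}.
$$
Both claims now follow from Lemma \ref{micro}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{comp}}]
We first take an admissible sequence and a subsequence along which $v_\e\pi^\e$ converges weakly$^*$ in $L^\infty$ to some $v$. We claim that
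\begin{equation}\label{claim}
\int_K\pi^\e|v_\e-v|\,dx\to0.
\end{equation}

Since $c$ is elliptic, we may let $j_k$ be the flux $j_z$ with $z=A_c^{-1}e_k$. The vector $J_k=\int j_k\,\xi\,d\xi$ is integrable, has mean $e_k$, and vanishes a.s.~outside $\Omega_1$. Set
$$
\sigma_k(x)=\int_0^1\!\!\int v_\e(x-t\e\xi)\,j^\e_k(x-t\e\xi,\xi)\,\xi\,d\xi\,dt,\qquad f_k(x)=\int j_k^\e\,\de v_\e\,d\xi.
$$
Identity \eqref{ibp}, on arbitrarily large balls, says that $\Div\sigma_k=f_k$ in $\rr^d$. By symmetry and the Cauchy--Schwarz inequality,
$$
\|f_k\|_{L^1}\le2\int_K\int|j^\e_k||\de v_\e|\,d\xi\,dx\le C.
$$
Translating the mollifier by $t\e\xi$ changes it by at most $C\min\{1,|\xi|/r\}$ in $L^1$. Therefore
$$
\limsup_{\e\to0}\bigl\|[\sigma_k]-[v_\e J_k^\e]\bigr\|_{L^1}\le C\,\MM\bigl[|j_k||\xi|\min\{1,|\xi|/r\}\bigr],
$$
which tends to $0$ as $r\to\infty$. By Lemma \ref{aver}, the field $X_k=he_k-[\sigma_k]\in L^1\cap L^\infty$ then satisfies
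\begin{equation}\label{grad}
\partial_kh=[f_k]+\Div X_k,\qquad X_k\approx0.
\end{equation}

For $s>0$ let $G_s=(1-s^2\Delta)^{-1}$. This operator is the convolution with a probability density whose gradient has $L^1$ norm $C/s$. By \eqref{grad},
$$
G_sh-h=s^2\Delta G_sh=s^2\sum_k\partial_kG_s[f_k]+Y,\qquad Y=s^2\sum_{k}\partial_k\Div G_sX_k.
$$
The first term has $L^1$ norm at most $Cs$. The operators $s^2\partial_k\partial_lG_s$ are of weak type $(1,1)$ by the Mikhlin--H\"ormander theorem \cite[Theorem 6.2.7]{Gr}, so that $|\{|Y|>t\}|\le Ct^{-1}\sum_k\|X_k\|_{L^1}$. As $|G_sh-h|\le2/\theta$, for all $t>0$ we get
$$
\int_K|G_sh-h|\,dx\le Cs+t|K|+{C\over t}\sum_k\|X_k\|_{L^1}.
$$
For fixed $r$ the functions $h$ converge weakly$^*$ to $v$, so $G_sh\to G_sv$ pointwise and boundedly. We use the second relation in Lemma \ref{aver} and let $\e\to0$, $r\to\infty$ and $t\to0$ in this order. This gives
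$$
\limsup_{\e\to0}\int_K\pi^\e|v_\e-v|\,dx\le Cs+C\|G_sv-v\|_{L^1},
$$
and \eqref{claim} follows as $s\to0$.

Now let $u_\e$ be as in the statement, and pass to a subsequence with $\pi^\e u_\e\rightharpoonup u$ in $L^2(D)$. For $M\in\NN$ and $\zeta\in C_c^\infty(D;[0,1])$ the sequence $\zeta\,T_Mu_\e/M$ is admissible by Lemma \ref{parts}. By \eqref{claim} and a diagonal argument there are bounded functions $u^M$ such that $\int_D\pi^\e|T_Mu_\e-u^M|\to0$ for all $M$. Since $\int_D\pi^\e|u_\e-T_Mu_\e|\le C/M$, weak lower semicontinuity gives $\|u-u^M\|_{L^1}\le C/M$. Hence $\int_D\pi^\e|u_\e-u|\to0$. Finally, setting $u_\e=u$ outside $\e E$ does not change the energy, and Proposition \ref{lower} gives $u\in H^1(D)$.
\end{proof}

\section{Homogenization}\label{s-hom}

\begin{theorem}[homogenization]\label{main}
Let $b$ be a kernel satisfying one of the following conditions:
\begin{itemize}
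\item[\rm(L)] $b$ is connected and elliptic;
\item[\rm(U)] $b$ has a finite second moment.
\end{itemize}
Then almost surely, for every bounded convex open set $D$, the functionals $F^b_\e(\cdot,D)$ $\Gamma$-converge in $L^2(D)$ to $F^b_{\rm hom}(\cdot,D)$. If $\gamma_b$ is finite on $\rr^d$, as it always is in case {\rm(U)}, this holds for every bounded open set $D$ with Lipschitz boundary.
\end{theorem}

The main step in case (L) is the construction of correctors.

\begin{proposition}[correctors]\label{corr}
Let $b$ be connected on $E$. Let $c_n$ be kernels with finite second moments increasing to $b$, with $c_1$ elliptic and connected on $E$. Set $\gamma_*=\lim_n\gamma_{c_n}$ and $V=\{\gamma_*<+\infty\}$. Then there is a linear map $z\mapsto w_z$ from $V$ to $H_b$ such that
$$
\|w_z\|_b^2\le\gamma_*(z),
$$
with the following property. For each $z\in V$, almost surely, for every ball $B$ there are functions $\Phi_\e:\rr^d\to\rr$ such that
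\begin{equation}\label{coord}
\Phi_\e\to\ell_z\ \hbox{ in measure on }B,\qquad\de\Phi_\e=w_z^\e\ \hbox{ a.e.~on }\{b^\e>0\}.
\end{equation}
\end{proposition}

\begin{proof}
For $z\in V$ and $n\ge m$ we have $\|w^{c_n}_z\|_{c_m}^2\le\gamma_*(z)$ and $w^{c_n}_z-\ell_z\in\mathcal P_{c_m}$. Along a diagonal subsequence, $w^{c_n}_z$ converges weakly in every $H_{c_m}$ for $z$ in a basis of $V$, hence for all $z\in V$. The natural maps $H_{c_{m+1}}\to H_{c_m}$ are continuous, so the limits define one function $w_z$ on $\{b>0\}$, which is linear in $z$. Lower semicontinuity and monotone convergence give $\|w_z\|_b^2\le\gamma_*(z)$. Moreover $p=w_z-\ell_z$ belongs to every $\mathcal P_{c_m}$, so there are bounded $\phi_n$ with
$$
\|p-\dd\phi_n\|_{c_n}\le2^{-n}.
$$

It follows that $\dd\phi_n\to p$ a.e.~on $\{b>0\}$. Fix a typical $\omega$, and write $x\sim y$ if $\phi_n(\tau_y\omega)-\phi_n(\tau_x\omega)$ has a finite limit. By Remark \ref{prop}, the class of some point $x_0$ has full measure in $E$. The function $\psi(x)=\lim_n(\phi_n(\tau_x\omega)-\phi_n(\tau_{x_0}\omega))$ is thus defined a.e.~on $E$, and
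$$
\psi(x+\xi)-\psi(x)=p(\tau_x\omega,\xi)\qquad\hbox{for a.e.~$(x,\xi)$ with }b(\tau_x\omega,\xi)>0.
$$
Let $\psi_\e=\e\psi(\cdot/\e)-m_\e$ on $\e E$, where $m_\e$ is a median of $\e\psi(\cdot/\e)$ on $B\cap\e E$, and let $\psi_\e=0$ elsewhere. Then $\Phi_\e=\ell_z+\psi_\e$ satisfies the second condition in \eqref{coord}. It remains to prove that $v_\e=T_1\psi_\e$ tends to $0$ in $L^1(B)$.

We have $|\de v_\e|\le|p^\e|$ a.e.~on $\{c_1^\e>0\}$, so $F^{c_1}_\e(v_\e,B)$ is bounded. By Theorem \ref{comp}, every subsequence has a further subsequence along which $\int_{B\cap\e E}|v_\e-v|\to0$ for some $v\in H^1(B)$. Set
$$
v^n_\e=T_1(\psi_\e-\e\phi_n^\e)\ \hbox{ on }\e E,\qquad v^n_\e=v\ \hbox{ elsewhere}.
$$
As $\phi_n$ is bounded, $v_\e^n\to v$ in $L^1(B)$ for each fixed $n$. Proposition \ref{lower} and Lemma \ref{erg} give
$$
\int_B\gamma_{c_1}(\nabla v)\,dx\le\liminf_{\e\to0}F^{c_1}_\e(v^n_\e,B)\le|B|\,\|p-\dd\phi_n\|_{c_1}^2\le4^{-n}|B|.
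$$
Since $c_1$ is elliptic, $v$ is a constant. By the choice of $m_\e$ we have $\int_{B\cap\e E}|v_\e-v|\ge{1\over2}|v|\,|B\cap\e E|$, and $|B\cap\e E|\to\theta|B|$. Hence $v=0$.
\end{proof}

The next lemma takes the place of the usual cut-off construction.

\begin{lemma}[composition with correctors]\label{compose}
Let $b$ be any kernel, let $z_1,\dots,z_m$ be orthonormal, and let $w_1,\dots,w_m\in H_b$. Almost surely the following holds. Suppose that $\Phi^k_\e$ satisfies \eqref{coord} with $z_k$ and $w_k$ on a ball containing the open set $D$. Let $g\in C_c^\infty(\rr^m)$ and $u=g(\ell_{z_1},\dots,\ell_{z_m})$. Then $u_\e=g(\Phi_\e^1,\dots,\Phi_\e^m)$ tends to $u$ in $L^2(D)$, and
$$
\lim_{\e\to0}F^b_\e(u_\e,D)=\int_D\Bigl\|\sum_{k=1}^m\langle\nabla u(x),z_k\rangle w_k\Bigr\|_b^2\,dx.
$$
\end{lemma}

\begin{proof}
The functions $u_\e$ are uniformly bounded and converge in measure, hence in $L^2(D)$. Write $\Phi_\e=(\Phi^1_\e,\dots,\Phi^m_\e)$ and
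$$
h^k_\e(x,\xi)=\chi_D(x+\e\xi)\int_0^1\partial_kg\bigl((1-t)\Phi_\e(x)+t\Phi_\e(x+\e\xi)\bigr)\,dt.
$$
These functions are uniformly bounded and converge to $\langle\nabla u(x),z_k\rangle$ in measure on bounded subsets of $D\times\rr^d$. Since
$$
F^b_\e(u_\e,D)=\sum_{k,l}\int_D\int(b\,w_kw_l)^\e\,h^k_\e h^l_\e\,d\xi\,dx,
$$
the claim follows from Lemma \ref{erg}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The $\Gamma$-upper limit is lower semicontinuous in $L^2(D)$, so it is enough to prove the upper bound on a set of functions that is dense in energy.

\smallskip
{\em Case} (U). The lower bound is Proposition \ref{lower}. Choose bounded $\phi_{k,n}$ such that $\ell_{e_k}+\dd\phi_{k,n}\to w^b_{e_k}$ in $H_b$. We apply Lemma \ref{compose} with $\Phi^k_\e=x_k+\e\phi_{k,n}^\e$ and then let $n\to\infty$. This proves the upper bound for $u\in C_c^\infty(\rr^d)$. If $D$ is Lipschitz, such functions are dense in $\{u\in L^2(D):A_b^{1/2}\nabla u\in L^2\}$ for the graph norm. This follows as for $H^1(D)$, by a partition of unity, translation and mollification, because $A_b$ is constant.

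\smallskip
{\em Case} (L). Take $c_n$ as in Proposition \ref{corr}, for instance the kernels \eqref{cn}. We first prove the statement with $\gamma_*$ in place of $\gamma_b$. If $u_\e\to u$ in measure, then Proposition \ref{lower} gives
\begin{equation}\label{lowerL}
\liminf_{\e\to0}F^b_\e(u_\e,D)\ge\sup_nF^{c_n}_{\rm hom}(u,D).
\end{equation}
The right-hand side equals $\int_D\gamma_*(\nabla u)\,dx$ if $u\in H^1(D)$, by monotone convergence, and $+\infty$ otherwise.

Let $z_1,\dots,z_m$ be an orthonormal basis of $V$, and let $u=g(\ell_{z_1},\dots,\ell_{z_m})$ with $g\in C_c^\infty(\rr^m)$; if $m=0$, let $u$ be a constant. Proposition \ref{corr} and Lemma \ref{compose} give $u_\e\to u$ in $L^2(D)$ with
$$
\lim_{\e\to0}F^b_\e(u_\e,D)=\int_D\|w_{\nabla u(x)}\|_b^2\,dx\le\int_D\gamma_*(\nabla u)\,dx.
$$
We check that these $u$ are $H^1$-dense in $\{u\in H^1(D):\nabla u\in V\hbox{ a.e.}\}$. This is standard if $V=\rr^d$ and $D$ is Lipschitz. If $D$ is convex, we dilate $u$ slightly about an interior point and mollify. We obtain a smooth function, with gradient in $V$, on a convex neighbourhood $D'$ of $\overline D$. It is constant on the convex sections $D'\cap(x+V^\perp)$, and hence has the required form on $D$.

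It remains to identify $\gamma_*$. Clearly $\gamma_*\le\gamma_b$. If $c\le b$ has a finite second moment and $z\in V$, then Proposition \ref{lower}, applied to the recovery sequence for $\ell_z$ on a ball, gives $\gamma_c(z)\le\gamma_*(z)$. Hence $\gamma_*=\gamma_b$.
\end{proof}

\begin{remark}\rm
The proof shows that $\gamma_b=\lim_n\gamma_{c_n}$ for every sequence as in Proposition \ref{corr}. If $b$ is bounded below by a positive constant for $|\xi|<1$, we may take $c_n=\min\{b,n\}\chi_{B_n}(\xi)$. These kernels satisfy the hypotheses of \cite{BP}, so $\gamma_b$ is the limit of the asymptotic formulas given there. The subspace $V$ can have any dimension: for a deterministic kernel $a$, Jensen's inequality gives $\gamma_a(z)=\int a(\xi)\langle z,\xi\rangle^2d\xi$.
\end{remark}

\begin{corollary}[convergence of minimum problems]
Let $b$ be elliptic and connected on $E$. Almost surely, for all $D$ as in Theorem {\rm\ref{main}} and all $f\in L^2(D)$,
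$$
\min_v\Bigl(F^b_\e(v,D)+\int_{D\cap\e E}(v-f)^2dx\Bigr)\to\min_v\Bigl(F^b_{\rm hom}(v,D)+\theta\int_D(v-f)^2dx\Bigr),
$$
and the respective minimizers $u_\e$ and $u$ satisfy $\int_{D\cap\e E}(u_\e-u)^2dx\to0$.
\end{corollary}

\begin{proof}
Both problems are strictly convex, coercive and lower semicontinuous, on $L^2(D\cap\e E)$ and $L^2(D)$ respectively. Let $\bar u$ be a limit of $u_\e$ given by Theorem \ref{comp}, and set $u_\e=\bar u$ outside $\e E$. Then $u_\e-\bar u$ tends to $0$ in $L^1(D)$ and weakly in $L^2(D)$, so
$$
\int_{D\cap\e E}(u_\e-f)^2dx=\int_D(u_\e-\bar u)^2dx+\theta\int_D(\bar u-f)^2dx+o(1).
$$
We add \eqref{lowerL} and compare with a recovery sequence for $u$. This gives $\bar u=u$ and both claims.
\end{proof}

\section{Optimality of the hypotheses}\label{s-opt}
We say that a kernel {\em homogenizes} if the conclusion of Theorem \ref{main} holds. We say that it {\em oscillates} if almost surely, for every non-empty bounded open $D$, the family $F^b_\e(\cdot,D)$ has no $\Gamma$-limit in $L^2(D)$ as $\e\to0$. Kernels may now be defined on ergodic extensions of $\Omega$. Passing to an extension does not change \eqref{cell}, by case (U) of Theorem \ref{main}.

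\begin{theorem}[exact criteria]\label{crit}
{\rm(i)} Let $0\le a_-\le a_+$ be even functions with $|\xi|^2a_+\in L^1_{\rm loc}(\rr^d)$. If $a_-$ is not a.e.~zero or $\int a_+|\xi|^2d\xi<+\infty$, then every kernel with $a_-\le b\le a_+$ homogenizes. Otherwise one of these kernels oscillates.

{\rm(ii)} Let $c$ be connected on $\rr^d$ and have a finite second moment, and let $a\ge0$ be radial with $|\xi|^2a\in L^1_{\rm loc}(\rr^d)$. If $c$ is elliptic or $\int a|\xi|^2d\xi<+\infty$, then every kernel with $c\le b\le c+a$ homogenizes. Otherwise one of these kernels oscillates.
\end{theorem}

All our examples use the same source of randomness. Given a unit vector $z$ and lengths $L_n$, let $t_n\in\rr/L_n\ZZ$ be uniformly distributed, independent of each other and of $\omega$. We let $x\in\rr^d$ act by $\omega\mapsto\tau_x\omega$ and $t_n\mapsto t_n+\langle z,x\rangle$.

\begin{remark}\label{phases}\rm
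This action is ergodic if each $L_n$ avoids a countable set determined by $L_1,\dots,L_{n-1}$, which we always assume. Indeed, let $\mathcal S$ be the set of $\lambda\in\rr$ for which some non-zero $f\in L^2(\Omega)$ satisfies $f\circ\tau_x=e^{-2\pi i\lambda\langle z,x\rangle}f$ for all $x$. It is countable because $L^2(\Omega)$ is separable. Take $1/L_n$ outside the rational span of $\mathcal S$ and $1/L_1,\dots,1/L_{n-1}$. The Fourier coefficient of index $(k_n)$ of an invariant function satisfies the equation above with $\lambda=\sum k_n/L_n$. It therefore vanishes unless all $k_n$ are zero, in which case it is constant.
\end{remark}

For $0<\alpha\le1$ let $\Lambda(z,\alpha)=\{\xi:|\langle z,\xi\rangle|\ge\alpha|\xi|\}$.

\begin{lemma}\label{jensen}
Let $D\ne\emptyset$ be bounded and open, let $u_n\to\ell_z$ in $L^1(D)$, and let $\e_nr_n\to0$. If $a_n$ are deterministic kernels with $\int_{\Lambda(z,\alpha)\cap B_{r_n}}a_n|\xi|^2d\xi\to+\infty$, then $F^{a_n}_{\e_n}(u_n,D)\to+\infty$.
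\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(D)$ with $\int\eta=1$. For large $n$ and $|\xi|<r_n$ we move the difference quotient onto $\eta$ and get
$$
\Bigl|\int\eta(x)\,\delta_{\e_n}u_n(x,\xi)\,dx-\langle z,\xi\rangle\Bigr|\le\|\nabla\eta\|_\infty\|u_n-\ell_z\|_{L^1}|\xi|\le{\alpha\over2}|\xi|.
$$
If also $\xi\in\Lambda(z,\alpha)$, then $\int_{{\rm supp}\,\eta}|\delta_{\e_n}u_n|^2dx\ge\alpha^2|\xi|^2/(4\|\eta\|^2_{L^2})$. Multiply by $a_n$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{crit}}]
The positive statements follow from Theorem \ref{main} and Remark \ref{harm}. For the negative ones we start from a unit vector $z$ such that
$$
\gamma_c(z)=0,\qquad\int_\Lambda a|\xi|^2d\xi=+\infty,\qquad\Lambda=\Lambda(z,\tfrac12d^{-1/2}).
$$
In (ii) any unit vector with $\gamma_c(z)=0$ will do. In (i) we take $c=0$, $a=a_+$ and a suitable coordinate vector $z$.

Set $R_0=1$. Given $R_{n-1}$, choose $r_n>R_{n-1}$ and a bounded $\phi_n$ such that
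$$
\int_{\Lambda\cap\{R_{n-1}<|\xi|<r_n\}}a|\xi|^2d\xi\ge n,\qquad\|\ell_z+\dd\phi_n\|_c^2\le8^{-n}.
$$
Then take, in this order,
$$
\e_n={1\over nr_n},\qquad L_n\ge2^n\Bigl({n\over\e_n}+\sup|\phi_n|\Bigr),\qquad\e_n'={1\over nL_n},\qquad R_n={n\over\e'_n}.
$$
Let $S_n$ be the continuous function with $S_n(0)=0$ that has slope $2^n$ on $L_n\ZZ+(0,2^{-n}L_n)$ and slope $0$ elsewhere. The function
$$
U_n(x)=S_n\bigl(\langle z,x\rangle+\phi_n(\tau_x\omega)+t_n\bigr)-t_n
$$
is well defined, and $U_n-\ell_z$ is stationary and bounded by $2L_n$. We define a kernel by
$$
b(x,y)=\begin{cases}c^\omega(x,y)+a(x-y)&\hbox{if $U_m(x)=U_m(y)$ for all $m$ with }R_m\ge|x-y|,\\ c^\omega(x,y)&\hbox{otherwise.}\end{cases}
$$

Along $\e'_n$, the functions $u_n=\e_n'U_n(\cdot/\e'_n)$ converge uniformly to $\ell_z$. For large $n$ the diameter of $D/\e_n'$ is at most $R_n$, so the term $a$ only joins points at which $u_n$ takes the same value. If $D\subset B_N$, we thus have
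$$
F^b_{\e'_n}(u_n,D)\le F^c_{\e'_n}(u_n,B_N),\qquad\EE\,F^c_{\e'_n}(u_n,B_N)\le4^n8^{-n}|B_N|.
$$
The last bound is summable. Hence almost surely the $\Gamma$-limit along $\e_n'$ at $\ell_z$ is $0$.

On $B_{m/\e_m}$ the argument of $S_m$ differs from $t_m$ by at most $2^{-m}L_m$. So $U_m$ is constant on this ball, except with probability at most $3\cdot2^{-m}$. By the Borel--Cantelli lemma, almost surely, for large $n$ all $U_m$ with $m\ge n$ are constant on $D/\e_n$. Then $b(x,y)\ge a(x-y)$ for all $x,y\in D/\e_n$ with $|x-y|>R_{n-1}$. By Lemma \ref{jensen}, the $\Gamma$-limit along $\e_n$ at $\ell_z$ is $+\infty$.
\end{proof}

One might hope to merge (L) and (U), asking for a lower bound in some directions and an upper bound in the others. This is not possible. In the remaining examples $z=e_1$, $\xi=(\xi_1,\xi')$ and $\e'_n=1/(nL_n)$. We use the step functions
\begin{equation}\label{step}
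u^\circ_n(x)=\e_n'\Bigl(L_n\Bigl\lfloor{x_1/\e_n'+t_n\over L_n}\Bigr\rfloor-t_n\Bigr),
\end{equation}
which satisfy $|u_n^\circ-x_1|\le1/n$.

\begin{proposition}\label{mixed}
For $d\ge2$ there is an oscillating kernel $b$, connected on $\rr^d$, such that $\MM[b\,\xi_1^2]<+\infty$ and $\gamma_b(\zeta)>0$ for all $\zeta\notin\rr e_1$.
\end{proposition}

\begin{proof}
Let $s_0=1$ and $L_1\ge1$. Given $L_n$, choose $s_n\ge s_{n-1}$ with $s_n^{d-1}\ge n(nL_n)^{d+2}$, set $\e_n=1/(ns_n^2)$, and choose $L_{n+1}\ge2^nn/\e_n$. We say that the hyperplanes $\{x_1+t_n\in L_n\ZZ\}$ have level $n$. By the Borel--Cantelli lemma, almost surely, for large $n$ no hyperplane of level greater than $n$ meets $B_{n/\e_n}$. Let $N$ be the highest level of a hyperplane separating $x$ from $x+\xi$, with $N=0$ if there is none. It does not depend on $\xi'$. Let $k_n$ be the uniform probability density on $\{|\xi'|<s_n\}$, and set
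$$
b(x,x+\xi)=\chi_{\{|\xi_1|<1\}}\,k_N(\xi').
$$

This kernel is positive for $|\xi|<1$, hence connected, and $\int b\,\xi_1^2\,d\xi=2/3$. The kernel $c=b\chi_{\{N=0\}}$ is not zero, because $\PP(N\ge1)\le|\xi_1|\sum1/L_n$. The function $c\langle\zeta',\xi'\rangle$ is odd and has zero integral in $\xi$, so $\langle\zeta',\xi'\rangle$ is orthogonal in $H_c$ to every $\dd\phi$. It is also orthogonal to $\xi_1$. Hence $\gamma_b(\zeta)\ge\MM[c\langle\zeta',\xi'\rangle^2]>0$ if $\zeta'\ne0$.

Pairs at which $u_n^\circ$ takes different values have $N\ge n$. Therefore
$$
F^b_{\e'_n}(u_n^\circ,D)\le C(nL_n)^{d+2}s_n^{1-d}\to0.
$$

Now let $\e=\e_n$, let $u_n\to x_1$ in $L^2(D)$, and fix $\eta\in C_c^\infty(D)$ with $\int\eta=1$. The function $j=b\,\xi_1$ is odd, $\int j\,d\xi=0$ and $\int j\,\xi\,d\xi={2\over3}e_1$. For large $n$ and $x\in D$ the support of $j^\e(x,\cdot)$ lies in $\{|\xi|\le1+s_n\}$, and $\e_ns_n^2\to0$. Summation by parts as in \eqref{ibp} and Taylor's formula give
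$$
\iint\eta\,j^\e\de u_n\,d\xi\,dx=-\int_Du_n\int j^\e\de\eta\,d\xi\,dx\ \to\ -{2\over3}\int_Dx_1\partial_1\eta\,dx={2\over3}.
$$
By the Cauchy--Schwarz inequality, $\liminf_nF^b_{\e_n}(u_n,D)\ge{2\over3}\|\eta\|_{L^2}^{-2}$. Hence $b$ oscillates.
\end{proof}

Finally, the convexity of $D$ in Theorem \ref{main} is necessary.

\begin{proposition}
Let $D$ be a bounded Lipschitz open set that is not convex. Then there is a deterministic kernel $a\ge\chi_{B_1}$ such that $F^a_\e(\cdot,D)$ does not $\Gamma$-converge to $F^a_{\rm hom}(\cdot,D)$.
\end{proposition}

\begin{proof}
As $D$ is the interior of $\overline D$, the latter is not convex. We may thus choose coordinates so that $0\notin\overline D$ and $D$ meets both halves of the $x_1$-axis. Let
$$
a(\xi)=4(1+|\xi_1|)^{-2}\chi_{\{|\xi'|<1\}},\qquad u(x)=\zeta(x')\chi_{\{x_1>0\}},
$$
where $\zeta$ is smooth and $\zeta(0)=1$ (if $d=1$, the primed variables are absent). If the support of $\zeta$ is small, then $u$ is smooth near $\overline D$ and $\partial_1u=0$. Since $\int a|\xi'|^2d\xi<+\infty$, we get $F^a_{\rm hom}(u,D)<+\infty$. On the other hand, if $u_\e\to u$ in $L^2(D)$, the substitution $t=\e\xi_1$ gives
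$$
\liminf_{\e\to0}\e F^a_\e(u_\e,D)\ge{1\over C}\int_D\int_{\{t:\,x+te_1\in D\}}(u(x+te_1)-u(x))^2\,dt\,dx>0.
$$
Hence $F^a_\e(u_\e,D)\to+\infty$.
\end{proof}

\section{Random perforated domains}\label{s-perf}
For a stationary set $E$ and an even function $a\ge0$ we consider the kernel
$$
b_E^\omega(x,y)=\chi_{E^\omega}(x)\chi_{E^\omega}(y)\,a(x-y).
$$
In \cite{BP} the holes are uniformly bounded, separated and Lipschitz. Here nothing is assumed about their geometry.

\begin{theorem}[perforated domains]\label{perf}
Let $a(\xi)=a_0(|\xi|)$, with $a_0$ non-increasing on $(0,+\infty)$ and $|\xi|^2a\in L^1_{\rm loc}(\rr^d)$.
\begin{itemize}
\item[\rm(i)] If $\int a|\xi|^2d\xi<+\infty$, then $b_E$ homogenizes for every stationary set $E$, and $\gamma_{b_E}$ is finite.
\item[\rm(ii)] If $\liminf_{r\to\infty}r^{d+2}a_0(r)>0$, then $b_E$ homogenizes for every stationary set $E$, and $\gamma_{b_E}(z)=+\infty$ for $z\ne0$.
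\item[\rm(iii)] In all other cases there is a stationary set $E$ for which $b_E$ oscillates.
\end{itemize}
\end{theorem}

For instance, case (iii) occurs if $a_0(r)=r^{-d-2}(\log r)^{-\beta}$ for large $r$, with $0<\beta\le1$.

We first give a criterion for (L), which also yields a non-degenerate limit in case (i) for domains with holes of unbounded size. Set
$$
\varrho(\omega)=\min\Bigl\{r\ge1:\ |E^\omega\cap B_{r+s}|\ge{\theta\over2}|B_s|\hbox{ for all }s\ge0\Bigr\}.
$$
This radius is almost surely finite by the ergodic theorem, and $\varrho(x)=\varrho(\tau_x\omega)$ is $1$-Lipschitz in $x$.

\begin{proposition}\label{holes}
Suppose that $a(\xi)\ge\lambda(1+|\xi|)^{-d-2-\kappa}$ with $\lambda>0$ and $\kappa\ge0$, and that $\EE\varrho^\kappa<+\infty$. Then $b_E$ satisfies {\rm(L)}.
\end{proposition}

\begin{proof}
The kernel is connected on $E$ because $a>0$. Let $E_x=E\cap(x+B_{3\varrho(x)})$ and
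$$
c^\omega(y,y')=\int\varrho(x)^{-2d-2-\kappa}\chi_{E_x}(y)\chi_{E_x}(y')\,dx.
$$
Where the integrand is not zero, $1+|x-y|+|y-y'|\le10\varrho(x)$. Hence $c\le Cb_E$. By stationarity, for $f\ge0$,
\begin{equation}\label{transport}
\MM[cf]=\EE\Bigl[\varrho^{-2d-2-\kappa}\int_{E_0\times E_0}f(\tau_y\omega,y'-y)\,dy\,dy'\Bigr].
\end{equation}
Taking $f=|\xi|^2$ shows that $c$ has a finite second moment.

Given a bounded $\phi$, let $U(y)=\langle z,y\rangle+\phi(\tau_y\omega)$. Let $\widetilde U(x)$ be the mean of $U$ with respect to the weight $\chi_E(y)(3\varrho(x)-|x-y|)_+$. This weight is $4$-Lipschitz in $x$, and its mass is at least $\varrho(x)|E\cap(x+B_{2\varrho(x)})|\ge\varrho(x)^{d+1}/C$. Differentiating and using the Cauchy--Schwarz inequality, we get for a.e.~$x$
$$
|\nabla\widetilde U(x)|^2\le C\varrho(x)^{-2d-2}\int_{E_x\times E_x}(U(y)-U(y'))^2\,dy\,dy'.
$$
In particular $\widetilde U-\ell_z$ is a stationary function with bounded gradient. The gradient of each of its truncations has mean zero, and so $\EE\nabla\widetilde U=z$. By \eqref{transport},
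$$
|z|^2\le\EE[\varrho^\kappa]\,\EE\bigl[\varrho^{-\kappa}|\nabla\widetilde U|^2\bigr]\le C\,\EE[\varrho^\kappa]\,\|\ell_z+\dd\phi\|_c^2.
$$
Thus $c$ is elliptic, and so is $b_E$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{perf}}]
Statement (i) is case (U) of Theorem \ref{main}. In case (ii), Proposition \ref{holes} applies with $\kappa=0$, so $b_E$ homogenizes. If $u_\e\to\ell_z$ in $L^2(D)$, then for all $s>0$
$$
\liminf_{\e\to0}F^{b_E}_\e(u_\e,D)\ge\lambda\theta^2\int_{\{x,y\in D:\,|x-y|>s\}}{\langle z,x-y\rangle^2\over|x-y|^{d+2}}\,dx\,dy.
$$
For $z\ne0$ this diverges as $s\to0$, which proves (ii).

To prove (iii), let $p_n=2^{-n-2}$ and $L_0=1$. Given $L_{n-1}$, the kernel $a_n(\xi)=a_0(|\xi|+2\sqrt d\,L_{n-1})$ has an infinite second moment. Choose $r_n\ge L_{n-1}$ such that $\int_{\Lambda(e_1,1/2)\cap B_{r_n}}a_n|\xi|^2d\xi\ge n$, and set $\e_n=1/(nr_n)$. Then choose
$$
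L_n\ge2^nn/\e_n\qquad\hbox{such that}\qquad(nL_n)^{d+2}a_0(p_nL_n)\le1/n.
$$
Since $\liminf r^{d+2}a_0(r)=0$ and $a_0$ is monotone, there is a whole interval of such values, and Remark \ref{phases} applies. We remove from $\rr^d$ a sequence of periodic families of slabs:
$$
W_n=\{x:\ x_1+t_n\in L_n\ZZ+[0,p_nL_n]\},\qquad E=\rr^d\setminus\bigcup_{n\ge1}W_n.
$$
This is a stationary set with $3/4\le\theta<1$.

Two points of $\e_n'E$ at which the function \eqref{step} takes different values are at distance at least $\e'_np_nL_n$. Hence
$$
F^{b_E}_{\e'_n}(u^\circ_n,D)\le C(nL_n)^{d+2}a_0(p_nL_n)\to0.
$$

The set $W_m$ meets $B_{m/\e_m}$ with probability at most $p_m+2^{1-m}$. So almost surely, for large $n$, only $W_1,\dots,W_{n-1}$ can meet $D/\e_n$. Each of these sets $W_m$ fills at most a fraction $2p_m$ of any coordinate cube of side $L_{n-1}$. Thus $|Q\cap\e_nE|\ge|Q|/2$ for every coordinate cube $Q\subset D$ of side $\e_nL_{n-1}\le1/n$.

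Let $u_n\to x_1$ in $L^2(D)$. Cover a ball $B\Subset D$ by a grid of such cubes, and let $\bar u_n$ be equal on each $Q$ to the mean of $u_n$ over $Q\cap\e_nE$. Then $\bar u_n\to x_1$ in $L^1(B)$. Jensen's inequality on each pair of cubes and the monotonicity of $a_0$ give
$$
F^{a_n}_{\e_n}(\bar u_n,B)\le4F^{b_E}_{\e_n}(u_n,D).
$$
The left-hand side tends to $+\infty$ by Lemma \ref{jensen}. Hence $b_E$ oscillates.
\end{proof}

\begin{remark}[connectedness cannot be dropped from (L)]\rm
Let $E$ be the set just constructed. The proof of Proposition \ref{holes}, applied to $\rr^d\setminus E$ with $\kappa=0$, gives an elliptic kernel $c$ with a finite second moment that only joins points outside $E$. The kernel $b_E+c$ is then elliptic. Along $\e_n$ its $\Gamma$-limit at $x_1$ is $+\infty$. Along $\e_n'$ the upper $\Gamma$-limit at $x_1$ is finite, as we see by taking $u_n^\circ$ on $\e'_nE$ and a recovery sequence for $c$ on the complement. Hence $b_E+c$ oscillates.
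\end{remark}

\end{document}
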